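\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathfrak d}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Maximal bilinear Bochner-Riesz means for convex domains]{The sharp range for maximal bilinear Bochner-Riesz means over convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B15, 42B25}

\begin{abstract}
Let $1\le p_1,p_2\le\infty$ and $\lambda>0$. We show that the bilinear Bochner-Riesz means of index $\lambda$ converge almost everywhere on $L^{p_1}(\R)\times L^{p_2}(\R)$ for every planar convex domain if and only if
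$\lambda\ge(\frac1{p_1}-\frac12)_++(\frac1{p_2}-\frac12)_+$.
The same condition characterizes the weak type of the maximal operator. The strong type holds exactly when the inequality is strict and $p_1,p_2>1$. We also find the exact range for means of a fixed radius. This extends a theorem of Bhojak, Choudhary and Shrivastava, which treats a fixed radius and $p_1,p_2\ge2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Bilinear Bochner-Riesz means are a summation method for the product of two Fourier integrals. By a \emph{convex domain} we mean a bounded open convex set $\Omega\subset\R^2$ containing the origin. Let $\rho$ be its Minkowski functional and write $e(t)=e^{2\pi it}$. The means of index $\lambda>0$ and their maximal operator are
\begin{equation}\label{def}
\begin{gathered}
\B^\lambda_{\Omega,R}(f,g)(x)=\iint\Big(1-\frac{\rho(\xi,\eta)}R\Big)_+^\lambda\hat f(\xi)\hat g(\eta)\,e(x(\xi+\eta))\,d\xi\, d\eta,\\
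\B^\lambda_{\Omega,*}(f,g)=\sup_{R>0}|\B^\lambda_{\Omega,R}(f,g)|.
\end{gathered}
\end{equation}
One asks when these operators map $L^{p_1}(\R)\times L^{p_2}(\R)$ into $L^{p_3}(\R)$, and when the means tend to $fg$ almost everywhere. Throughout the paper,
\[1\le p_1,p_2\le\infty,\qquad \frac1{p_3}=\frac1{p_1}+\frac1{p_2},\qquad
\lambda_*=\Big(\frac1{p_1}-\frac12\Big)_++\Big(\frac1{p_2}-\frac12\Big)_+ .\]

Most of what is known concerns the disc and the symbol $(1-\xi^2-\eta^2)_+^\lambda$. After work of Bernicot and Germain \cite{BG}, Bernicot, Grafakos, Song and Yan \cite{BGSY} treated a fixed radius for $p_3\ge1$ and all $\lambda>0$. Kaur and Shrivastava \cite{KS} proved the maximal inequality for $1<p_1,p_2<\infty$ and $\lambda>\lambda_*$. Their proof separates the variables in $\xi^2+\eta^2$, and so is tied to the form of the symbol. See \cite{JL,KS} for higher dimensions, and \cite{CS} for the failure of weak type $(1,1,\frac12)$ of the maximal operator at $\lambda=\frac12$.

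For $\lambda=0$ and a fixed radius, Grafakos and Li \cite{GL1,GL2} have shown that the disc multiplier is bounded precisely when $1<p_1,p_2,p_3<\infty$. Other particular convex sets are studied by Saari and Thiele \cite{ST} and by Ciccone \cite{Ci}.

Means for arbitrary convex domains were introduced by Bhojak, Choudhary and Shrivastava \cite{BCS}. Their main theorem states that $\B^\lambda_{\Omega,1}$ is bounded for every $\lambda>0$ when $p_1,p_2\ge2$. The proof combines the boundary decomposition of Seeger and Ziesler \cite{SZ} with a bilinear Kakeya maximal function. The Fourier projections in it depend on the radius, and it does not give a maximal estimate. The purpose of this paper is to
\begin{itemize}
\item prove the maximal inequality and almost everywhere convergence for all convex domains, in a range that contains that of \cite{BCS} and includes the critical index $\lambda=\lambda_*>0$;
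\item show, by means of a single explicit domain, that this range cannot be enlarged for any pair of exponents;
\item find the corresponding exact range for a fixed radius.
\end{itemize}

\section{Main results}
\subsection{The maximal operator}
In Section \ref{sec:rough} we extend \eqref{def} by truncation to all $f,g\in L^1+L^\infty$. As usual $L^{\infty,\infty}=L^\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be a convex domain and $\lambda>0$.
\begin{enumerate}
\item If $\lambda>\lambda_*$ and $p_1,p_2>1$, then
\[\|\B^\lambda_{\Omega,*}(f,g)\|_{p_3}\le C\|f\|_{p_1}\|g\|_{p_2}.\]
\item If $\lambda\ge\lambda_*$, then
\[\|\B^\lambda_{\Omega,*}(f,g)\|_{L^{p_3,\infty}}\le C\|f\|_{p_1}\|g\|_{p_2},\]
and $\B^\lambda_{\Omega,R}(f,g)\to fg$ almost everywhere as $R\to\infty$, for all $f\in L^{p_1}(\R)$ and $g\in L^{p_2}(\R)$.
\end{enumerate}
Here $C=C(\Omega,\lambda,p_1,p_2)$.
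\end{theorem}

The conditions in (1) and (2) are necessary for the convex domain
\[\Omega_0=\{(\xi,\eta):\ -1<\xi+\eta<1-\max(\xi^2,\eta^2)\}.\]

\begin{theorem}\label{sharp}
Let $\lambda>0$.
\begin{enumerate}
\item If $\lambda<\lambda_*$, there are $f\in L^{p_1}(\R)$ and $g\in L^{p_2}(\R)$ such that
\[\limsup_{R\to\infty}|\B^\lambda_{\Omega_0,R}(f,g)|=\infty\]
on a set of positive measure.
\item If $\lambda=\lambda_*$ or $\min(p_1,p_2)=1$, then $\B^\lambda_{\Omega_0,*}$ is not bounded from $L^{p_1}\times L^{p_2}$ to $L^{p_3}$.
\end{enumerate}
\end{theorem}

In particular, the range $p_1,p_2\ge2$ of \cite{BCS} is exactly the range in which means of every positive index converge almost everywhere for every convex domain.

Theorem \ref{main} also gives a maximal form of the result of \cite{BCS} on quasiradial multipliers.

\begin{coro}
Let $H(t)=\int_0^\infty(1-t/s)_+^\lambda\,d\nu(s)$ for a finite complex measure $\nu$. The maximal operator of the bilinear multipliers $H(\rho/R)$, $R>0$, satisfies the inequalities of Theorem \ref{main}.
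\end{coro}

Indeed, that operator is at most $\|\nu\|\,\B^\lambda_{\Omega,*}$ pointwise.

\subsection{Means of a fixed radius}
Without the supremum the answer is different.

\begin{theorem}\label{fixed}
Let $\lambda>0$. The operator $\B^\lambda_{\Omega,1}$ is bounded from $L^{p_1}\times L^{p_2}$ to $L^{p_3}$ for every convex domain $\Omega$ if and only if $\lambda>\frac1{p_3}-1$ and $p_3>\frac12$.
\end{theorem}

The case $p_3\ge1$ can also be deduced from \cite{BCS} by duality.

Our proofs do not decompose the boundary. We cut the kernel into dyadic blocks and estimate each block as an operator on $L^2(\R)$, by applying Schur's test to finite differences of the symbol. For $L^2$ methods applied to symbols concentrated near curves, see \cite{BG}. The block estimates bound $\B^\lambda_{\Omega,*}$ by a product of two sublinear operators. We treat these with the Marcinkiewicz integral, as Fefferman \cite{Fe} treated the function $g^*_\lambda$.

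This leaves the endpoint $p_1<2\le p_2$, $\lambda=\lambda_*$. There the sum over spatial scales requires an almost orthogonality property of oscillatory integrals with convex phase. We turn this into a Bessel inequality by the $TT^*$ argument familiar from time-frequency analysis \cite{LT}.

In the main counterexample the radius depends on $x$, as in Tao's example \cite{Tao} for linear means. The point of the parabolic arcs of $\partial\Omega_0$ is that one choice of the radius cancels the oscillation at all frequencies simultaneously.

\section{Basic framework for Theorem \ref{main}}
We drop $\Omega$ and $\lambda$ from the notation for the operators. Implicit constants may depend on $\Omega$, $\lambda$ and the exponents. Put
\[m=(1-\rho)_+^\lambda,\qquad K=\check m,\qquad\bar\lambda=\min(\lambda,1),\qquad\langle y\rangle=1+|y|.\]
We denote by $M$ the uncentered Hardy-Littlewood maximal operator, and set $M_2g=M(|g|^2)^{1/2}$.

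\subsection{Decomposition of the kernel}
Let $D_0=[-2,2]$ and $D_j=\{2^{j-1}\le|y|\le2^{j+1}\}$ for $j\ge1$. Fix a smooth $\psi_0$ with $\one_{[-1,1]}\le\psi_0\le\one_{D_0}$, and let $\psi_j(y)=\psi_0(2^{-j}y)-\psi_0(2^{1-j}y)$ for $j\ge1$. Then $\psi_j$ is supported in $D_j$ and $\sum_{j\ge0}\psi_j=1$. For $\sigma\in L^2(\R^2)$ and $u,v\in L^2(\R)$ put
\[\Lambda_\sigma(u,v)=\iint\check\sigma(y,z)u(y)v(z)\,dy\,dz=\iint\sigma(\xi,\eta)\check u(\xi)\check v(\eta)\,d\xi\, d\eta,\]
and let $\|\sigma\|_{j,k}$ be the norm of this form on $L^2(D_j)\times L^2(D_k)$.

\begin{lemma}\label{schur}
\begin{enumerate}
\item If $\sigma$ is the characteristic function of a convex subset of $\Omega$, then
\[\|\sigma\|_{j,k}\lesssim2^{-(j+k)/2},\qquad\|\check\sigma(y,\cdot)\|_2\lesssim\langle y\rangle^{-1}.\]
\item Let $\sigma=H\circ\rho$, where $H$ is Lipschitz on $[0,\infty)$ and vanishes on $[1,\infty)$, and $H'$ has total variation at most $V$. Then
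\[\|\sigma\|_{j,k}\lesssim V2^{-(j+k)/2}2^{-\max(j,k)},\qquad\|\check\sigma(y,\cdot)\|_2\lesssim V\langle y\rangle^{-2}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $j,k\ge1$. Let $\Delta_1$ be the difference operator in $\xi$ with step $h_1=2^{-j-2}$, and $\Delta_2$ the one in $\eta$ with step $h_2=2^{-k-2}$. They multiply $\check\sigma$ by $e(-h_1y)-1$ and $e(-h_2z)-1$, which are bounded away from zero on $D_j$ and $D_k$ respectively. If $F$ is obtained from $\sigma$ by at most three such differences, Plancherel's theorem and Schur's test therefore give
\begin{equation}\label{schurtest}
\|\sigma\|_{j,k}^2\lesssim\Big\|\int|F|\,d\xi\Big\|_{L^\infty_\eta}\,\Big\|\int|F|\,d\eta\Big\|_{L^\infty_\xi}.
\end{equation}
In case (1) take $F=\Delta_1\Delta_2\sigma$. Sections of a convex set are intervals, so the two factors are at most $4h_1$ and $4h_2$.

In case (2) we may assume that $H$ is smooth and that $\rho$ is smooth away from the origin. To see this, mollify $H$ and average $\rho$ over small rotations. This does not increase $V$ or the Lipschitz constant of $\rho$, and the estimates pass to uniform limits.

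On a horizontal line $\eta\ne0$ the function $\partial_\xi\rho$ is bounded and monotone. Homogeneity gives $\xi\,\partial_\xi^2\rho+\eta\,\partial_\xi\partial_\eta\rho=0$, so the bounded function $\partial_\eta\rho$ is monotone on each side of $\xi=0$. Since $\rho$ is convex, $H'\circ\rho$ has variation at most $2V$ on the line. The same reasoning applies to vertical lines. Thus $\nabla\sigma$ has size and variation $O(V)$ on every horizontal or vertical line that misses the origin.

By symmetry let $j\ge k$, and take $F=\Delta_1^2\Delta_2\sigma$. Writing $\Delta_1\sigma=\int_0^{h_1}\partial_\xi\sigma(\xi+t,\eta)\,dt$, we obtain
\[\int|\Delta_1^2\sigma|\,d\xi\lesssim Vh_1^2,\qquad\int|\Delta_1\Delta_2\sigma|\,d\eta\lesssim Vh_1h_2.\]
So \eqref{schurtest} gives $\|\sigma\|_{j,k}\lesssim Vh_1(h_1h_2)^{1/2}$, as required.

If $j$ or $k$ is zero, omit the differences in that variable. The same bounds hold, because $\sigma$ has bounded support and, in case (2), $|\sigma|+|\nabla\sigma|\lesssim V$. Finally, the estimates for $\check\sigma(y,\cdot)$ follow from Plancherel's theorem in $z$ and one or two integrations by parts in $\xi$.
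\end{proof}

For $\lambda<1$ and $0<\delta\le1$ we split the symbol by height:
\begin{equation}\label{split}
m=m_\delta^\sharp+m_\delta^\flat,\qquad m^\sharp_\delta=\int_0^{\delta^\lambda}\one_{\{m>a\}}\,da,\qquad m_\delta^\flat=(m-\delta^\lambda)_+.
\end{equation}
The sets $\{m>a\}$ are convex, and $m^\flat_\delta$ satisfies the hypothesis of Lemma \ref{schur}(2) with $V=2\delta^{\lambda-1}$.

\begin{lemma}\label{block}
For every $\lambda>0$,
\[\|m\|_{j,k}\lesssim2^{-(j+k)/2}2^{-\bar\lambda\max(j,k)},\qquad\|K(y,\cdot)\|_2\lesssim\langle y\rangle^{-1-\bar\lambda}.\]
\end{lemma}

\begin{proof}
If $\lambda\ge1$, apply Lemma \ref{schur}(2) to $m$. Otherwise apply Lemma \ref{schur} to \eqref{split}, with $\delta=2^{-\max(j,k)}$ and $\delta=\langle y\rangle^{-1}$ respectively.
\end{proof}

Let $\|u\|_{(\alpha)}^2=\int|u(y)|^2\langle y\rangle^{-1-2\alpha}dy$. If $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2\le\bar\lambda$, then
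\[2^{-\bar\lambda\max(j,k)}\le2^{-\alpha_1j-\alpha_2k}2^{-\min(\alpha_1,\alpha_2)|j-k|}.\]
Hence Lemma \ref{block} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{weighted}
\sum_{j,k\ge0}|\Lambda_m(\psi_ju,\psi_kv)|\lesssim\|u\|_{(\alpha_1)}\|v\|_{(\alpha_2)}.
\end{equation}
We use the series $\sum_{j,k}\Lambda_m(\psi_ju,\psi_kv)$ to extend $\Lambda_m$ to $u,v\in L^2+L^\infty$.

\subsection{The means of rough functions}\label{sec:rough}
Dilating $\Omega$ only changes the parameter $R$, so until Section \ref{sec:examples} we assume $\Omega\subset[-1,1]^2$. Fix an even $\varphi$ with $\hat\varphi\in C_c^\infty(\R)$ and $\hat\varphi=1$ on $[-1,1]$. For $f\in L^1+L^\infty$ the function
\[f_{x,R}(y)=\int\varphi(y-y')f(x-y'/R)\,dy'\]
is bounded. For $f,g\in L^1$ we have
\begin{equation}\label{rep}
\B_R(f,g)(x)=\Lambda_m(f_{x,R},g_{x,R}),
\end{equation}
and we take this as the definition for $f,g\in L^1+L^\infty$. By \eqref{weighted}, it is the limit of $\B_R(f\one_{[-n,n]},g\one_{[-n,n]})(x)$, locally uniformly in $(x,R)$. In particular it is continuous in $(x,R)$ and independent of $\varphi$.

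The same limiting argument shows that $g_{x,R}$ may be replaced in \eqref{rep} by $g(x-\cdot/R)$ when $g\in L^2+L^\infty$, and likewise for $f$. For such $f$ and $g$, \eqref{weighted} already gives
\[\B_*(f,g)(x)\lesssim M_2f(x)\,M_2g(x)\qquad\text{for every }\lambda>0.\]

\section{Auxiliary results for Theorem \ref{main}}
\subsection{A sublinear maximal operator}
For $1\le r<q\le2$ define
\[\G_{r,q}f(x)=\sup_{R>0}\Big(\int|f_{x,R}(y)|^q\langle y\rangle^{-q/r}dy\Big)^{1/q}.\]
Given $f\in L^r$, put
\begin{equation}\label{O}
\mathcal O=\{M(|f|^r)>1\},\qquad\dd(t)=\dist(t,\R\setminus\mathcal O).
\end{equation}
The set $\mathcal O$ is open, $|\mathcal O|\lesssim\|f\|_r^r$, and $\int_{t-a}^{t+a}|f|^r\le2(a+\dd(t))$ for all $t$ and $a>0$. Consequently
\begin{equation}\label{height}
|f_{x,R}(y)|^r\lesssim\int|\varphi(y-y')|\,|f(x-y'/R)|^rdy'\lesssim1+R\,\dd(x-y/R).
\end{equation}

\begin{lemma}\label{G}
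The operator $\G_{r,q}$ is of weak type $(r,r)$, and is bounded on $L^p$ for $r<p\le\infty$.
\end{lemma}

\begin{proof}
Let $\beta=q/r-1>0$ and $W(y)=(1+R\,\dd(x-y/R))^\beta\langle y\rangle^{-1-\beta}$. As $\dd$ is $1$-Lipschitz, $W(y)\le\langle y-y'\rangle^{1+2\beta}W(y')$. Write $|f_{x,R}|^q=|f_{x,R}|^{r}|f_{x,R}|^{r\beta}$, and use the two bounds in \eqref{height} for the two factors. This gives
\begin{align*}
\int|f_{x,R}(y)|^q\langle y\rangle^{-q/r}dy&\lesssim\int W(y')|f(x-y'/R)|^rdy'\\
&\lesssim M(|f|^r)(x)+\int\frac{\dd(t)^\beta|f(t)|^r}{|x-t|^{1+\beta}}\,dt.
\end{align*}
For $x\notin\mathcal O$ we have $|x-t|\ge\dd(t)$, so the integral of the last term over $\R\setminus\mathcal O$ is $O(\|f\|_r^r)$. Hence $|\{\G_{r,q}f>C\}|\lesssim\|f\|_r^r$, and the weak type follows by homogeneity. The $L^\infty$ bound is clear, and interpolation finishes the proof.
\end{proof}

\subsection{Almost orthogonality of chirps}
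The next two lemmas are needed only at the critical index. Let $J$ be a dyadic interval and $N\ge1$. A \emph{chirp of order $N$ on $J$} is a function
\[w(t)=N^{-1/2}\chi(t)\int_Ie(t\tau-\Phi(\tau))\,d\tau,\]
where $I\subset[-N/|J|,N/|J|]$ is an open interval, $\Phi$ is convex or concave on $I$, and $\chi$ is a $C^1$ function vanishing outside $5J$ with $|\chi|\le1$ and $|\chi'|\le|J|^{-1}$.

The Cauchy-Schwarz inequality gives
\begin{equation}\label{carlson}
\|\hat U\|_1\lesssim\beta^{1/2}\|U\|_2+\beta^{-1/2}\|U'\|_2\qquad(\beta>0).
\end{equation}
In particular $\|\hat\chi\|_1\lesssim1$. Together with Plancherel's theorem, this shows that
\begin{equation}\label{chirp}
\|w\|_2\lesssim|J|^{-1/2},\qquad\|w'\|_2\lesssim N|J|^{-3/2},\qquad\|\hat w\|_\infty\lesssim N^{-1/2}.
\end{equation}

\begin{lemma}\label{orth}
Let $B\ge2$, and let $w$ be a chirp on $J$ of order $N\ge B^{18}$. Let $w^*(x)$ be the supremum of $|\langle w,\tilde w\rangle|$ over all chirps $\tilde w$ of order at least $B^2$ on dyadic intervals $\tilde J\ni x$ with $|\tilde J|\le B^{-8}|J|$. Then $\|w^*\|_1\lesssim B^{-1}$.
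\end{lemma}

\begin{proof}
By translation and dilation we may take $J=[0,1)$. Then $w^*$ is supported in $[-3,4]$. We shall use Kolmogorov's inequality $\int_TM_2U\lesssim|T|^{1/2}\|U\|_2$. For a chirp $\tilde w$ of order $\tilde N$ on $\tilde J\ni x$, put $\ell=|\tilde J|$ and $\tilde R=\tilde N/\ell$. Let $R_0=B^{-2}N$. We estimate two parts of the supremum separately.

\smallskip\noindent{\bf The case $\tilde R\le R_0$.}
Write $w=a+b'$, where $\hat a=\hat w\one_{\{|\tau|\le R_0\}}$ and $\hat b=(2\pi i\tau)^{-1}\hat w\one_{\{|\tau|>R_0\}}$. By \eqref{chirp},
\[\|a\|_2+R_0\|b\|_2\lesssim(R_0/N)^{1/2}=B^{-1}.\]
Integration by parts and \eqref{chirp} give $|\langle w,\tilde w\rangle|\lesssim M_2a(x)+R_0M_2b(x)$. The integral of this over $[-3,4]$ is $O(B^{-1})$.

\smallskip\noindent{\bf The case $\tilde R>R_0$.}
Cover $[-3,4]$ by $O(\theta^{-1})$ disjoint intervals $T_n$ of length $\theta=B^{-8}$. Let
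\[I_n=\{\tau\in I:\Phi'(\tau)\in9T_n\},\qquad\epsilon_n=|I_n|/N,\]
where $\Phi'$ is the right derivative. Since $\Phi'$ is monotone, each $I_n$ is an interval. These intervals have bounded overlap, so $\sum_n\epsilon_n\lesssim1$. Choose $\tau_n\in I_n$ (arbitrarily if $I_n$ is empty) and put
\[b_n(t)=N^{-1/2}\int_{I_n}e(t(\tau-\tau_n)-\Phi(\tau))\,d\tau.\]
Then $\|b_n\|_2=\epsilon_n^{1/2}$ and $\|b_n'\|_2\lesssim N\epsilon_n^{3/2}$.

Let $x\in T_n$, so that $5\tilde J\subset7T_n$. For $t\in7T_n$ and $\tau\in I\setminus I_n$ we have $|t-\Phi'(\tau)|\ge\theta$. We apply van der Corput's first derivative test, which needs only the monotonicity of $\Phi'$, on the two intervals where $\Phi'$ lies to the left or to the right of $9T_n$. As $N^{-1/2}\theta^{-1}\le B^{-1}$, it gives
\[w(t)=e(\tau_nt)\chi(t)b_n(t)+O(B^{-1}),\qquad t\in7T_n.\]
The error contributes $O(B^{-1})$ to $\langle w,\tilde w\rangle$, because $\|\tilde w\|_1\lesssim1$.

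For the main term let $U=\tilde\chi\chi b_n$, where $\tilde\chi$ is smooth, $\one_{5\tilde J}\le\tilde\chi\le\one_{7\tilde J}$ and $|\tilde\chi'|\lesssim\ell^{-1}$. Its contribution is at most $\|\hat U\|_1\|\hat{\tilde w}\|_\infty$. By \eqref{chirp}, and \eqref{carlson} with $\beta=B^{-2}\tilde R\ge\ell^{-1}$, this is at most a constant times
\[\tilde R^{-1/2}\big(\beta^{1/2}M_2b_n(x)+\beta^{-1/2}M_2b_n'(x)\big)\le B^{-1}M_2b_n(x)+B^3N^{-1}M_2b_n'(x).\]
Integrating over $T_n$ and summing in $n$, we get a constant times
\[\theta^{1/2}\sum_n\big(B^{-1}\epsilon_n^{1/2}+B^3\epsilon_n^{3/2}\big)\lesssim B^{-1}+\theta^{1/2}B^3\lesssim B^{-1}.\qedhere\]
\end{proof}

For $A\ge2$, let $\mathcal W_A(J)$ consist of the functions $w$ such that $\|w\|_2\le|J|^{-1/2}$ and $w=\int w_\omega\,d\nu(\omega)$, where $\nu$ is a complex measure with $\|\nu\|\le A$ and each $w_\omega$ is a chirp on $J$ of order at least $A^{72}$. For $g\in L^2_{\rm loc}$ put
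\[c_{J,A}=\sup\Big\{\Big|\int gw\Big|:\ w\in\mathcal W_A(J)\Big\}.\]
It is essential that the threshold in the next lemma is only logarithmic in $A$.

\begin{lemma}\label{bessel}
Let $\mathcal F$ be a family of dyadic intervals, each of which meets $\{M_2g\le1\}$, such that $\sum_{J\in\mathcal F}\one_J\le A$. Then, with an absolute constant $C$,
\[\Big|\Big\{\sum_{J\in\mathcal F}c_{J,A}^2\one_J>C(\log A)^2\Big\}\Big|\le A^{-1}\sum_{J\in\mathcal F}|J|.\]
\end{lemma}

\begin{proof}
All intervals in this proof belong to $\mathcal F$. We first show that, for some $\Gamma\lesssim\log A$,
\begin{equation}\label{carleson}
\sum_{J\subset J_0}c_{J,A}^2|J|\le\Gamma|J_0|\qquad\text{for all }J_0.
\end{equation}
Take finitely many $J\subset J_0$, and choose $w_J\in\mathcal W_A(J)$. Since $\|g\|_{L^2(5J)}^2\le5|J|$, the numbers $\gamma_J=\int gw_J$ are $O(1)$. Put
\[\Sigma=\sum_J|\gamma_J|^2|J|,\qquad S=\sum_J\overline{\gamma_J}\,|J|\,w_J.\]
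Then $\Sigma=\int_{5J_0}gS$, so $\Sigma^2\le5|J_0|\,\|S\|_2^2$.

Let $S_i$ be the part of $S$ with $|J|=2^i$. Bounded overlap of the supports gives $\sum_i\|S_i\|_2^2\lesssim\Sigma$. Hence the pairs of intervals whose lengths differ by a factor at most $A^{32}$ contribute $O(\Sigma\log A)$ to $\|S\|_2^2$. For the other pairs, fix $J$ and write $w_J=\int w_\omega\,d\nu(\omega)$. Lemma \ref{orth} with $B=A^4$ gives
\[\sum_{|\tilde J|\le A^{-32}|J|}|\tilde J|\,|\langle w_J,w_{\tilde J}\rangle|\le A\int\sum_{\tilde J}\int_{\tilde J}w_\omega^*(x)\,dx\,d|\nu|(\omega)\lesssim A^3A^{-4}.\]
Since $\sum_J|J|\le A|J_0|$, these pairs contribute $O(|J_0|)$. Thus $\Sigma^2\lesssim|J_0|(\Sigma\log A+|J_0|)$, which proves \eqref{carleson}.

The rest is the John-Nirenberg argument. Start from a maximal interval $J_0$, and select the maximal $J\subset J_0$ for which $\sum_{J\subset J'\subset J_0}c_{J',A}^2>2\Gamma$. By \eqref{carleson} they have total length at most $|J_0|/2$, and for each of them this sum is at most $3\Gamma$. Repeat the procedure, starting from the maximal intervals strictly contained in the selected ones. After $n$ steps we find that $\sum_Jc_{J,A}^2\one_J\le3n\Gamma$ outside a set of measure $2^{-n}\sum_J|J|$. Take $n=\lceil\log_2A\rceil$.
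\end{proof}

\section{Proof of Theorem \ref{main}: The maximal operator}
Let $1\le r_1,r_2<2$ and $\lambda\ge\frac1{r_1}+\frac1{r_2}-1$. Using \eqref{rep}, and \eqref{weighted} with $\alpha_i=\frac1{r_i}-\frac12$, we obtain
\begin{equation}\label{pointwise}
\B_*(f,g)(x)\lesssim\G_{r_1,2}f(x)\,\G_{r_2,2}g(x).
\end{equation}

\noindent{\bf Proof of part (1).}
Choose $r_i<\min(p_i,2)$ so close to $\min(p_i,2)$ that \eqref{pointwise} applies. Then use Lemma \ref{G} and H\"older's inequality.

\smallskip\noindent{\bf Proof of part (2).}
Suppose that $\lambda>\lambda_*$, or that $p_1,p_2<2$. Take $r_i=p_i$ if $p_i<2$, and $r_i$ close to $2$ otherwise. The weak type bound follows from \eqref{pointwise}, Lemma \ref{G} and H\"older's inequality for weak $L^p$ spaces.

By symmetry, the remaining case is $p_1=r<2\le p_2$ and $\lambda=\frac1r-\frac12$. It rests on the following estimate.

\begin{proposition}\label{endpoint}
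Let $1\le r<2$ and $\lambda=\frac1r-\frac12$. There is a constant $C$ such that, for $f\in L^r$ and $g\in L^2+L^\infty$,
\[|\{x:\ \B_*(f,g)(x)>C,\ M_2g(x)\le1\}|\lesssim\|f\|_r^r.\]
\end{proposition}

Grant this for the moment, and let $\|f\|_r=\|g\|_{p_2}=1$ and $t>0$. Apply the proposition to $t^{-p_3/r}f$ and $t^{-p_3/p_2}g$. As $M_2$ is of weak type $(p_2,p_2)$, we get $|\{\B_*(f,g)>Ct\}|\lesssim t^{-p_3}$. (If $p_2=\infty$, the condition $M_2g\le1$ holds everywhere.)

To prove convergence, first let $f,g$ be bounded and let $x$ be a Lebesgue point of both. As $R\to\infty$, $f_{x,R}$ tends to the constant $f(x)$ pointwise and boundedly, hence in every norm $\|\cdot\|_{(\alpha)}$ with $\alpha>0$. The same holds for $g$. By \eqref{weighted}, $\B_R(f,g)(x)\to\Lambda_m(1,1)f(x)g(x)$. Testing on Schwartz functions shows that $\Lambda_m(1,1)=1$. The general case follows from the weak type bound, since $L^{p_i}\cap L^\infty$ is dense in $L^{p_i}$. \qed

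\subsection{Proof of Proposition \ref{endpoint}}
Fix $q\in(r,2)$ and put $\varepsilon=1-q/2$. We use three large integers $C_0,C_1,C_2$, chosen in this order and depending only on $r$ and $\Omega$. We take $C_0\ge4/\lambda$, so that $C_0\ge8$ because $\lambda\le\frac12$. Let $\mathcal O$ and $\dd$ be as in \eqref{O}.

\smallskip\noindent{\bf Step 1: the exceptional set.}
For an integer $s\ge1$ put $L=2^{C_1s}$ and $A_s=L^4$. Let $\mathcal A_s$ be the family of dyadic intervals $J\not\subset\mathcal O$ for which there is a point $t$ with
\begin{equation}\label{active}
\dist(t,J)\le L|J|,\qquad\dd(t)\ge|J|/L.
\end{equation}
Every $t'$ in the interval of length $|J|/L$ centered at $t$ satisfies
\[|J|/(2L)\le\dd(t')\le3L|J|,\qquad\dist(t',J)\le2L|J|.\]
These inequalities force $t'\in\mathcal O$, and for a given $t'$ they hold for $O(L\log L)$ dyadic intervals $J$. Therefore
\[\sum_{J\in\mathcal A_s}|J|\lesssim L^3|\mathcal O|,\]
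and the set $X_s=\{\sum_{J\in\mathcal A_s}\one_J>A_s\}$ has measure $O(|\mathcal O|/L)$.

Let $\mathcal F_s$ consist of those $J\in\mathcal A_s$ that meet $\{M_2g\le1\}\setminus X_s$. Each of them is contained in at most $A_s$ members of $\mathcal A_s$, so $\sum_{J\in\mathcal F_s}\one_J\le A_s$. By Lemma \ref{bessel}, outside a set $Y_s$ of measure $O(|\mathcal O|/L)$ we have
\begin{equation}\label{csum}
\sum_{J\in\mathcal F_s}c_{J,A_s}^2\one_J\lesssim s^2.
\end{equation}
By Lemma \ref{G}, the set
\[\mathcal O\cup\{\G_{r,q}f>1\}\cup\bigcup_{s\ge1}(X_s\cup Y_s)\]
has measure $O(\|f\|_r^r)$. Fix $x$ outside this set with $M_2g(x)\le1$, and fix $R>0$. It suffices to prove that $|\B_R(f,g)(x)|\lesssim1$.

\smallskip\noindent{\bf Step 2: decomposition by size.}
Put
\[u_j=2^{-j/r}\psi_jf_{x,R},\qquad v_k=2^{-k/2}\psi_k\,g(x-\cdot/R).\]
Then $\|v_k\|_2\lesssim1$ and $\sum_j\|u_j\|_q^q\lesssim1$. We also have $\sum_j\|u_j\|_\infty^q\lesssim1$. Indeed, $f_{x,R}$ is reproduced by convolution with a fixed Schwartz function, so
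\[|u_j(y)|^q\lesssim\one_{D_j}(y)\int\langle y-y'\rangle^{-2}|f_{x,R}(y')|^q\langle y'\rangle^{-q/r}dy',\]
and $\sum_j\sup_{y\in D_j}\langle y-y'\rangle^{-2}\lesssim1$ uniformly in $y'$.

Write $u_j=\sum_{s\ge1}u_{j,s}$, where $u_{j,1}$ is the restriction of $u_j$ to $\{|u_j|>\frac12\}$, and $u_{j,s}$ is its restriction to $\{2^{-s}<|u_j|\le2^{1-s}\}$ for $s\ge2$. Then
\begin{equation}\label{ujs}
\begin{gathered}
\sum_j\|u_{j,s}\|_2^2\lesssim2^{-2\varepsilon s},\qquad\|u_{j,s}\|_1\le2^s\|u_{j,s}\|_2^2,\\
\#\{j:u_{j,s}\ne0\}\lesssim2^{2s}.
\end{gathered}
\end{equation}
Fix $s$, and put $a_{j,k}=2^{j/r+k/2}\Lambda_m(u_{j,s},v_k)$. In view of \eqref{rep}, it is enough to show that
\begin{equation}\label{goal}
\sum_{j,k}|a_{j,k}|\lesssim s^22^{-\varepsilon s}.
\end{equation}
Since $\frac1r=\frac12+\lambda$, the two estimates of Lemma \ref{block} give
\[|a_{j,k}|\lesssim\min\big\{2^{-\lambda(k-j)_+}\|u_{j,s}\|_2,\ 2^{(k-j)/2}\|u_{j,s}\|_1\big\}.\]
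By \eqref{ujs}, the terms with $|j-k|>C_0s$ add up to $O(2^{3s-\lambda C_0s})=O(2^{-s})$. Those with $|j-k|\le C_0s$ and $j\le C_2s$ add up to $O(s^22^{-\varepsilon s})$. We are left with the $O(s2^{2s})$ pairs for which
\[|j-k|\le C_0s,\qquad j>C_2s,\qquad u_{j,s}\ne0.\]

\smallskip\noindent{\bf Step 3: the remaining pairs.}
For such a pair let $J_k\ni x$ be the dyadic interval with $2^k\le R|J_k|<2^{k+1}$. We claim that $J_k\in\mathcal F_s$. Pick $y$ with $u_{j,s}(y)\ne0$ and put $t=x-y/R$. By \eqref{height},
\[2^{j-2s}\le|f_{x,R}(y)|^r\lesssim1+R\,\dd(t).\]
If $C_2$ is large, this implies $R\,\dd(t)\gtrsim2^{j-2s}$, with a constant independent of $C_1$ and $C_2$. Also $R|t-x|\le2^{j+1}$. Hence \eqref{active} holds for $J_k$ if $C_1$ is large in terms of $C_0$. As $x\in J_k$, the claim follows.

Now use \eqref{split} with $\delta=2^{C_0s-\max(j,k)}\le1$. By Lemma \ref{schur}(2),
\[\|m^\flat_\delta\|_{j,k}\lesssim2^{-(1-\lambda)C_0s}\,2^{-(j+k)/2}2^{-\lambda\max(j,k)}.\]
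So $m^\flat_\delta$ contributes $O(2^{-4s})$ to each $a_{j,k}$, which is acceptable in \eqref{goal}. By subtraction, $\|m_\delta^\sharp\|_{j,k}$ obeys the bound for $\|m\|_{j,k}$ in Lemma \ref{block}.

Let $K^\sharp$ be the inverse Fourier transform of $m_\delta^\sharp$. Its contribution to $a_{j,k}$ is $\int gw$, where
\[w(t)=2^{j/r}R\,\psi_k(R(x-t))\int K^\sharp(y,R(x-t))\,u_{j,s}(y)\,dy.\]
The bound for $\|m^\sharp_\delta\|_{j,k}$ gives
\begin{equation}\label{wnorm}
\|w\|_2\lesssim|J_k|^{-1/2}\|u_{j,s}\|_2.
\end{equation}
To express $w$ through chirps, write $\{m>a\}=\{\eta\in I_a,\ \gamma_a^-(\eta)<\xi<\gamma_a^+(\eta)\}$, where $I_a\subset[-1,1]$ is an open interval, $\gamma^-_a$ is convex and $\gamma_a^+$ is concave. Then
\[K^\sharp(y,z)=\frac1{2\pi iy}\sum_\pm\pm\int_0^{\delta^\lambda}\int_{I_a}e\big(y\gamma_a^\pm(\eta)+z\eta\big)\,d\eta\,da.\]
Substitute $z=R(x-t)$ and $\tau=-R\eta$. This exhibits $w$ as an integral over $(y,a,\pm)$ of chirps of order $N=R|J_k|$ on $J_k$. Their phases are $\Phi(\tau)=x\tau-y\gamma_a^\pm(-\tau/R)$, and their cutoff is a fixed small multiple of $\psi_k(R(x-t))$. By \eqref{ujs}, the total mass of the measure is at most a constant times
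\begin{equation}\label{wmass}
2^{j/r}\,2^{k/2}\,2^{-j}\,\delta^\lambda\|u_{j,s}\|_1\le2^{(k-j)/2+\lambda C_0s}\|u_{j,s}\|_1\lesssim2^{(C_0+1)s}\|u_{j,s}\|_2.
\end{equation}
We have $2^{(C_0+1)s}\le A_s$, and $N\ge2^{(C_2-C_0)s}\ge A_s^{72}$ once $C_2\ge C_0+288C_1$. Thus \eqref{wnorm} and \eqref{wmass} show that $w/(C\|u_{j,s}\|_2)\in\mathcal W_{A_s}(J_k)$, and so
\[\Big|\int gw\Big|\lesssim\|u_{j,s}\|_2\,c_{J_k,A_s}.\]
The intervals $J_k$ are distinct and contain $x$. For each fixed value of $k-j$, the Cauchy-Schwarz inequality, \eqref{csum} and \eqref{ujs} bound the sum of these terms by $O(s2^{-\varepsilon s})$. There are $O(s)$ values of $k-j$. This proves \eqref{goal}, and completes the proof of Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{fixed}: Means of a fixed radius}
We prove sufficiency here, and necessity in Section \ref{sec:examples}. The hypothesis says that $\bar\lambda>\frac1{p_3}-1$. Let $\Psi_l(y,z)=\psi_l(|(y,z)|)$ and
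\[T_l(f,g)(x)=\iint(K\Psi_l)(y,z)f(x-y)g(x-z)\,dy\,dz.\]
We claim that
\begin{equation}\label{Tl}
\|T_l(f,g)\|_{p_3}\lesssim(1+l)2^{-\bar\lambda l}\|f\|_{p_1}\|g\|_{p_2}\qquad\text{whenever }p_3\ge1.
\end{equation}
We have $\|\hat\Psi_l\|_1\lesssim1$, and modulations preserve $L^2(D_j)$. Hence the form with kernel $K\Psi_l$ satisfies the block estimate of Lemma \ref{block}. Its block on $D_j\times D_k$ vanishes unless $|\max(j,k)-l|\le C$. Therefore $|T_l(f,g)(x)|$ is bounded by a sum of $O(1+l)$ terms
\[C2^{-\bar\lambda l}\Big(2^{-j}\int_{D_j}|f(x-y)|^2dy\Big)^{1/2}\Big(2^{-k}\int_{D_k}|g(x-z)|^2dz\Big)^{1/2}.\]
This proves \eqref{Tl} for $p_1,p_2\ge2$.

The transposes of $T_l$ have kernels $(K\Psi_l)(-y,z-y)$ and $(K\Psi_l)(y-z,-z)$. These changes of variables turn $K$ into the kernel belonging to another convex domain, and they preserve the two properties of $\Psi_l$ just used. So the same argument applies to the transposes. At most one of $p_1,p_2,p_3'$ is less than $2$, and \eqref{Tl} follows by duality.

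Put $\tilde f=\varphi*f$ and $\tilde g=\varphi*g$. The block expansions converge absolutely, so $\B_1(f,g)=\sum_lT_l(\tilde f,\tilde g)$ pointwise. This settles the case $p_3\ge1$.

If $p_3<1$, let $q_i=p_i/p_3\ge p_i$, so that $\frac1{q_1}+\frac1{q_2}=1$. On a dyadic interval $Q$ of length $2^l$, H\"older's inequality and \eqref{Tl} give
\[\|T_l(\tilde f,\tilde g)\|_{L^{p_3}(Q)}\lesssim(1+l)2^{l(\frac1{p_3}-1-\bar\lambda)}\|\tilde f\|_{L^{q_1}(5Q)}\|\tilde g\|_{L^{q_2}(5Q)}.\]
Since $q_1\ge p_1$,
\[\big\|\big(\|\tilde f\|_{L^{q_1}(5Q)}\big)_Q\big\|_{\ell^{p_1}}\lesssim\big\|\big(\|\tilde f\|_{L^\infty[n,n+1]}\big)_{n\in\mathbb Z}\big\|_{\ell^{p_1}}\lesssim\|f\|_{p_1},\]
and similarly for $g$. Sum the $p_3$-th powers over $Q$ using H\"older's inequality, and then sum over $l$. \qed

\section{Examples for sharpness}\label{sec:examples}
In this section $\Omega=\Omega_0$ and $\zeta=\xi+\eta$. The domain is symmetric in $\xi,\eta$ and lies in $[-2,2]^2$. We use the standard asymptotic formula
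\begin{equation}\label{asym}
\int_0^\infty t^\lambda a(t)e(\pm xt)\,dt=c_\pm a(0)x^{-1-\lambda}+O(x^{-2-\lambda}),\qquad x\to+\infty,
\end{equation}
where $c_\pm\ne0$. It holds uniformly for $a$ in a bounded subset of $C_c^\infty(\R)$. A \emph{bump at $t_0$} will mean a nonnegative smooth function, supported in a small interval about $t_0$ and equal to $1$ near $t_0$.

\subsection{The flat side and the corner}
Near $(-\frac12,-\frac12)$ we have $\rho=-\zeta$. If $\hat f=\hat g$ is a bump at $-\frac12$, then by \eqref{asym}
\begin{equation}\label{flat}
|\B_1(f,g)(x)|=\Big|\int(1+\zeta)_+^\lambda(\hat f*\hat g)(\zeta)e(x\zeta)\,d\zeta\Big|\gtrsim x^{-1-\lambda}
\end{equation}
for large $x$. So $\B_1(f,g)\notin L^{p_3}$ if $\lambda\le\frac1{p_3}-1$. (Tangent lines $\xi+\eta=\mathrm{const}$ also give the obstruction for $p_3\le1$ in \cite{BGSY,GL2}.)

The point $(1,-1)$ is a corner of $\Omega_0$. Near $(\frac12,-\frac12)$ we have $\max(|\xi|,|\eta|)=\zeta_+-\eta$, and
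\[\rho=\tfrac12\Big(\zeta+\sqrt{\zeta^2+4(\zeta_+-\eta)^2}\Big).\]
Thus $\rho$ is close to $\frac12$ there, and for fixed $\eta$ its derivative in $\zeta$ jumps by $1$ at $\zeta=0$. Let $\hat f$ and $\hat g$ be bumps at $\frac12$ and $-\frac12$. The Fourier transform of $\B_1(f,g)$ is continuous, compactly supported and smooth on each closed half-line, and its derivative has a nonzero jump at $0$. Hence $|\B_1(f,g)(x)|\gtrsim x^{-2}$ for large $x$, and $\B_1(f,g)\notin L^{1/2}$ for any $\lambda$. This completes the proof of Theorem \ref{fixed}.

\subsection{The parabolic arc}
Near the boundary point $(\frac14,\frac12)$ the function $\rho$ is smooth and satisfies $\zeta=\rho-\eta^2/\rho$. Therefore
\[1-\frac\rho R=\frac{R-\eta^2/R-\zeta}{R+\eta^2/\rho}.\]
Let $\hat f$ be a bump at $\frac14$, let $b$ be a much narrower bump at $\frac12$, and put $\hat g_N(\eta)=b(\eta)e(N\eta^2)$. In \eqref{def}, fix $\eta$ and apply \eqref{asym} in the variable $t=R-\eta^2/R-\zeta$. If $c\in(0,1)$ is small and $1\le R\le1+c$, then $\hat f(\xi)=1$ at $t=0$. We obtain, uniformly in $N$,
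\[\B_R(f,g_N)(x)=\frac{c_-e(Rx)}{x^{1+\lambda}}\int\frac{b(\eta)\,e\big((N-x/R)\eta^2\big)}{(R+\eta^2/R)^\lambda}\,d\eta+O(x^{-2-\lambda}).\]
The choice $R=x/N$ removes all the oscillation. Hence, for large $N$,
\begin{equation}\label{parabola}
|\B_{x/N}(f,g_N)(x)|\gtrsim N^{-1-\lambda},\qquad N\le x\le(1+c)N.
\end{equation}
On the other hand, van der Corput's lemma and integration by parts give
\begin{equation}\label{gN}
|g_N(t)|\lesssim N^{-1/2}\one_{\{N/2\le|t|\le2N\}}+(N+|t|)^{-2}.
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}
By symmetry we may assume $p_1\le p_2$.

\smallskip\noindent{\bf Proof of part (1).}
Here $\lambda_*>0$, so $p_1<2$. If $p_2\le2$, then $\lambda_*=\frac1{p_3}-1$, and we take $f$ and $G_N=g$ from \eqref{flat}. If $p_2>2$, then $\lambda_*=\frac1{p_1}-\frac12$, and we take $f$ and $G_N=N^{1/2-1/p_2}g_N$ from \eqref{parabola}. In both cases $\|G_N\|_{p_2}\lesssim1$, the functions $\hat f$ and $\hat G_N$ vanish on $[-\frac18,\frac18]$, and for large $N$
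\begin{equation}\label{lower}
|\B_{R}(f,G_N)(x)|\gtrsim N^{\lambda_*-\lambda-1/p_3},\qquad N\le x\le(1+c)N,
\end{equation}
with $R=1$ and $R=x/N$ respectively.

Let $\kappa=(\lambda_*-\lambda)/3$ and $N_n=100^n$ for $n\ge n_0$, where $n_0$ is large. Put
\[f_n(x)=N_n^{1/p_1-\kappa}f(N_nx),\qquad h_n(x)=N_n^{1/p_2-\kappa}G_{N_n}(N_nx).\]
Rescaling \eqref{lower}, we find continuous functions $R_n:[1,1+c]\to[N_n,2N_n]$ such that
\[|\B_{R_n(x)}(f_n,h_n)(x)|\gtrsim N_n^\kappa,\qquad1\le x\le1+c.\]
For any signs $\sigma_n,\tau_n$, the series $F=\sum\sigma_nf_n$ and $G=\sum\tau_nh_n$ converge in $L^{p_1}$ and $L^{p_2}$. Because of their Fourier supports, the terms with index greater than $n$ do not contribute to $\B_{R_n(x)}(F,G)$.

We choose the signs inductively. With the earlier signs fixed, the average of $\sigma_n\tau_n\B_{R_n(x)}(F,G)(x)$ over the four choices of $(\sigma_n,\tau_n)$ equals $\B_{R_n(x)}(f_n,h_n)(x)$. So for one of these choices $|\B_{R_n(x)}(F,G)(x)|\gtrsim N_n^\kappa$ on a set $E_n\subset[1,1+c]$ of measure at least $c/4$. The set $\limsup E_n$ has measure at least $c/4$, and the means of $(F,G)$ are unbounded as $R\to\infty$ at each of its points.

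\smallskip\noindent{\bf Proof of part (2).}
If $\lambda=\lambda_*$ and $p_2\le2$, use \eqref{flat}. In the other cases $p_1<\infty$, and we shall find $f\in L^{p_1}$, functions $h_k$ and disjoint sets $S_k$, $k\ge k_0$, such that
\begin{equation}\label{many}
\Big\|\sum_{k_0\le k<k_0+n}|h_k|\Big\|_{p_2}\lesssim n^{1/p_2},\qquad\int_{S_k}\B_*(f,h_k)^{p_3}\gtrsim1.
\end{equation}
This suffices. Indeed, $h\mapsto\B_*(f,h)(x)$ is sublinear, so for each $x$ and $k$ we have $\B_*(f,\sum_i\pm h_i)(x)\ge\B_*(f,h_k)(x)$ for at least half of the choices of signs. By averaging, some choice gives $\|\B_*(f,\sum_i\pm h_i)\|_{p_3}\gtrsim n^{1/p_3}$. As $\frac1{p_3}>\frac1{p_2}$, the operator is unbounded.

If $\lambda=\lambda_*$ and $p_2>2$, take $f$ from \eqref{parabola}, $h_k=G_{2^k}$ and $S_k=[2^k,(1+c)2^k]$. Then \eqref{many} follows from \eqref{gN} and \eqref{lower}, which is valid for every $\lambda>0$.

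If $p_1=1$, take $f=\one_{[0,1]}$, $S_k=[2^k,2^{k+1})$ and $h_k=2^{-k/p_2}\one_{S_k}$. The kernel $K$ is continuous and $K(0,0)>0$. So if $R$ is a small multiple of $2^{-k}$, then on $S_k$
\[|\B_R(f,h_k)|\gtrsim R^2\|f\|_1\|h_k\|_1\gtrsim2^{-k/p_3}.\]
This gives \eqref{many} and finishes the proof. \qed

\section{Further discussion}
For $\lambda>0$, Theorems \ref{main}, \ref{sharp} and \ref{fixed} give the exact ranges for the class of all convex domains. They do not determine the critical index of a given domain when $\min(p_1,p_2)<2$. Our examples use a segment and parabolic arcs in special positions, and for a domain such as the disc the index may be smaller than $\lambda_*$. We also make no claim about $\lambda=0$, where the estimates of Lemma \ref{schur}(1) are not summable over the blocks.

\end{document}
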